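\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{On pair correlation and zero-one laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11K06; Secondary 11J83}
\keywords{Pair correlation of sequences, metric Poissonian property, zero-one law}

\begin{document}

\begin{abstract}
A sequence $(a_n)_{n\geq1}$ of distinct integers is called metric Poissonian if $(\{a_n\alpha\})_{n\geq1}$ has Poissonian pair correlations for almost all $\alpha$. We prove a zero-one law which holds for every sequence of distinct integers: the set of $\alpha$ for which the pair correlations are Poissonian along all residue classes has measure $0$ or $1$. For the pair correlations of the full sequence alone, we show that positive measure implies full measure under an additional upper bound of maximal type. This bound may exceed the Poissonian order by any power of a logarithm.
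\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n)_{n\geq1}$ be a sequence of distinct integers, and write $\norm{x}$ for the distance from $x$ to $\bz$. The dilated sequence $(\{a_n\alpha\})_{n\geq1}$ has \emph{Poissonian pair correlations} if
\begin{equation}
R_N(\alpha,s):=\frac1N\#\left\{1\leq l\neq n\leq N\,:\,\norm{(a_l-a_n)\alpha}<\frac sN\right\}
\label{eq:R}
\end{equation}
tends to $2s$ for every $s>0$. We denote by $G$ the set of all such $\alpha$, and by $\lambda$ the Lebesgue measure on $\mathbb{R}/\bz$. If $\lambda(G)=1$, then $(a_n)_{n\geq1}$ is \emph{metric Poissonian}.

Grepstad and Larcher \cite{gl}, and independently Aistleitner, Lachmann and Pausinger \cite{alp}, proved that Poissonian pair correlations imply uniform distribution. By a theorem of Weyl, $(\{a_n\alpha\})_{n\geq1}$ is always uniformly distributed for almost all $\alpha$. The size of $G$, in contrast, depends on the sequence. Perfect powers are metric Poissonian \cite{rs}, and so are increasing sequences of sufficiently small additive energy \cite{all,bw}, while the primes are not \cite{walker}. Bloom, Chow, Gafni and Walker \cite{bcgw} proposed a criterion of Khintchine type in terms of the energy, but this was disproved in \cite{alt}.

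In metric Diophantine approximation, the theorems of Cassels \cite{cassels} and Gallagher \cite{gallagher} show that the relevant sets have measure $0$ or $1$, without deciding which. Is the same true for pair correlations? The published results known to us concern sequences of special form, or of very small or very large energy. The closest is due to Lachmann and Technau \cite{lt}. For sequences of maximal energy, they strengthened Bourgain's conclusion $\lambda(G)<1$ (appendix to \cite{all}) to $\lambda(G)=0$. Larcher and Stockinger \cite{ls} later showed that $G$ is empty in this case. The difficulty in general is that $G$ has no evident invariance: both $\alpha\mapsto2\alpha$ and $\alpha\mapsto\alpha+1/2$ change the pairs counted in \eqref{eq:R}.

We prove such a law, with no assumption on the sequence, when residue classes are taken into account. We say that $\alpha$ is \emph{Poissonian in the class} $r$ modulo $q$ if the subsequence of $(\{a_n\alpha\})_{n\geq1}$ given by $a_n\equiv r\pmod q$ is finite or has Poissonian pair correlations. For $q=1$ this means that $\alpha\in G$.

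\begin{theorem}\label{thm:classes}
Let $(a_n)_{n\geq1}$ be any sequence of distinct integers, and let $b$ be a prime. The set of $\alpha$ which are Poissonian in every class modulo each of $1,b,b^2,\ldots$ has measure $0$ or $1$.
\end{theorem}

The corresponding statement for all moduli follows at once.

\begin{corollary}\label{cor:classes}
For any sequence of distinct integers, the set of $\alpha$ which are Poissonian in every residue class has measure $0$ or $1$.
\end{corollary}

\begin{proof}
Suppose that this set has positive measure. Fix a class $r$ modulo $q$ containing infinitely many $a_n$. Its intersection with a class modulo $2^v$ is empty or is again a residue class. Theorem \ref{thm:classes}, applied to the subsequence $a_n\equiv r\pmod q$, thus shows that almost every $\alpha$ is Poissonian in the class $r$ modulo $q$. There are only countably many classes.
\end{proof}

For the set $G$ itself we fall short of an unconditional law. We obtain it under either of two additional conditions, both of which hold trivially when $\lambda(G)=1$. Put
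\[
\overline R(\alpha,s):=\limsup_{N\to\infty}R_N(\alpha,s).
\]

\begin{theorem}\label{thm:plain}
Let $(a_n)_{n\geq1}$ be a sequence of distinct integers with $\lambda(G)>0$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] For some $A\geq0$ we have
\[
\int_0^1\min\left(\overline R(\alpha,s),1\right)d\alpha=O\left(s\,(\log(1/s))^A\right)\qquad\text{as }s\to0.
\]
\item[(b)] For all $\alpha$ in a subset of $G$ of positive measure, and all $k\geq k_0(\alpha)$, at least one of the $k$ numbers $(\alpha+j)/k$, $0\leq j<k$, belongs to $G$.
\end{enumerate}
Then $(a_n)_{n\geq1}$ is metric Poissonian.
\end{theorem}

There is no zero-one law for sequences of real numbers. Indeed, let $X_1,X_2,\ldots$ be independent with $\mathbb{E}\,e^{2\pi itX_n}=\max(1-2|t|,0)$. For $1/2\leq\alpha<1$ the variables $\{X_n\alpha\}$ are uniform, and so have Poissonian pair correlations almost surely. For $0<\alpha<1/2$ they are not uniform, and by \cite{gl} the property fails almost surely. By Fubini's theorem, almost every realization has Poissonian pair correlations for a set of $\alpha\in[0,1)$ of measure exactly $1/2$.

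Both proofs compare the close pairs for $\alpha$ with those for the numbers $(\alpha+j)/k$. We first show that certain nonnegative parts of the pair count almost never fall below their Poissonian values. An excess in one part can then not be cancelled by a deficit in another, and this supplies the missing invariance. The concluding use of ergodicity is in the spirit of \cite{cassels,gallagher}. Fractions far from being reduced need separate attention, as in Schmidt's method \cite{schmidt}, which was brought into this subject in \cite{bcgw}. In Theorem \ref{thm:plain} we treat them by an average over primes modelled on the Tur\'an--Kubilius inequality.

\section{Proof of Theorem \ref{thm:classes}}
We begin with some conventions for both proofs. We count triples $(l,n,m)$ with $1\leq l\neq n\leq N$, $m\in\bz$ and
\[
|(a_l-a_n)\alpha-m|<s/N
\]
in place of the pairs in \eqref{eq:R}. This makes no difference once $N>2s$. All our counts are monotone in $s$, so convergence need only be checked for rational $s$. In particular, $G$ and the similar sets below are measurable.

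For a bounded measurable function $f$ on $\mathbb{R}/\bz$, let
\[
L_kf(\alpha):=\frac1k\sum_{j=0}^{k-1}f\left(\frac{\alpha+j}{k}\right).
\]
Then $L_kL_{k'}=L_{kk'}$ and $\widehat{L_kf}(h)=\widehat f(kh)$. Hence $L_k$ preserves integrals, and by Parseval's identity
\begin{equation}
L_kf\longrightarrow\int_0^1f\,d\lambda\quad\text{in }L^2\text{ as }k\to\infty.
\label{eq:L2}
\end{equation}
For measurable sets $E$ and $F$ it follows that
\begin{equation}
\lambda\{\alpha\in E\,:\,k\alpha\in F\}=\int_FL_k\one_E\,d\lambda\longrightarrow\lambda(E)\lambda(F).
\label{eq:mixing}
\end{equation}

Now let $G^*$ be the set in Theorem \ref{thm:classes}, and assume that $\lambda(G^*)>0$. For $v\geq0$, let $R_N^{(v)}(\alpha,s)$ be the part of $R_N(\alpha,s)$ coming from triples with $b^v\mid a_l-a_n$. Put
\[
\pi_N^{(v)}:=\sum_{r\bmod b^v}\left(\frac{N_r}{N}\right)^2,\qquad N_r:=\#\{n\leq N\,:\,a_n\equiv r\bmod b^v\}.
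\]
If $\alpha\in G^*$, then the pair correlation function of each infinite class, evaluated at $t$, tends to $2t$. By monotonicity the convergence is uniform for $0<t\leq s$. Taking $t=sN_r/N$, we see that the class contributes $2s(N_r/N)^2+o(1)$ to $R_N^{(v)}(\alpha,s)$. The same is trivially true of a finite class. Thus
\begin{equation}
R_N^{(v)}(\alpha,s)-2s\pi_N^{(v)}\longrightarrow0\qquad(\alpha\in G^*,\ v\geq0,\ s>0).
\label{eq:classes}
\end{equation}

Fix $v$. Let $NQ_N(\gamma,s)$ be the number of triples $(l,n,m)$ for which
\[
a_l-a_n=b^vd,\qquad b\nmid d,\qquad|d\gamma-m|<s/N,
\]
and let $\rho_N:=\pi_N^{(v)}-\pi_N^{(v+1)}\in[0,1]$. We have
\begin{equation}
R_N^{(v)}(\alpha,s)-R_N^{(v+1)}(\alpha,s)=Q_N(b^v\alpha,s).
\label{eq:telescope}
\end{equation}
Define
\[
\Delta_N(\gamma,s):=\frac{Q_N(\gamma,s)}{2s}-\rho_N,\qquad S:=\{\gamma\,:\,\Delta_N(\gamma,s)\to0\text{ for all }s>0\}.
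\]
By \eqref{eq:classes} and \eqref{eq:telescope} we have $b^v\alpha\in S$ for all $\alpha\in G^*$, so $\lambda(S)>0$. We show that $\lambda(S)=1$.

The substitution $m=bm'-jd$ turns the inequality
\[
\left|d\,\frac{\gamma+j}{b}-m'\right|<\frac{s}{bN}
\]
into $|d\gamma-m|<s/N$, together with the condition $b\mid m+jd$. Since $b\nmid d$, this condition holds for exactly one $j$ modulo $b$. Therefore $Q_N(\gamma,s)=\sum_jQ_N((\gamma+j)/b,s/b)$, or equivalently
\begin{equation}
\Delta_N(\gamma,s)=\frac1b\sum_{j=0}^{b-1}\Delta_N\left(\frac{\gamma+j}{b},\frac sb\right).
\label{eq:mean}
\end{equation}
Consider the function
\[
f(\gamma):=\min\Big(0,\ \inf_{s\in\mathbb{Q},\,s>0}\ \liminf_{N\to\infty}\Delta_N(\gamma,s)\Big),
\]
which takes values in $[-1,0]$. From \eqref{eq:mean} we get $f\geq L_bf$. Both sides have the same integral, so $f=L_bf$ almost everywhere. Iterating and using \eqref{eq:L2}, we find that $f$ is almost everywhere constant. As it vanishes on $S$, the constant is $0$.

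Suppose that $b\gamma\in S$ and that $f(\gamma+j/b)=0$ for all $j$. For rational $s>0$, each of the $b$ sequences $\Delta_N(\gamma+j/b,s)$ has nonnegative lower limit. By \eqref{eq:mean}, their mean is $\Delta_N(b\gamma,bs)$, which tends to $0$. Hence each of them tends to $0$, and in particular $\gamma\in S$. Thus $b\gamma\in S$ implies $\gamma\in S$ for almost all $\gamma$. By induction,
\[
\lambda\{\gamma\notin S\,:\,b^i\gamma\in S\}=0\qquad(i\geq1).
\]
Now \eqref{eq:mixing} gives $(1-\lambda(S))\lambda(S)=0$, so $\lambda(S)=1$.

This holds for every $v$. Summing \eqref{eq:telescope} over $v<V$, we conclude that for almost all $\alpha$, all $V\geq1$ and all $s>0$,
\[
R_N(\alpha,s)-2s=R_N^{(V)}(\alpha,s)-2s\pi_N^{(V)}+o(1).
\]
The function $R_N^{(V)}(\cdot,s)$ has period $b^{-V}$. Hence $G$ is invariant, up to a null set, under translation by $b^{-V}$ for every $V$. The Fourier coefficients of $\one_G$ at all nonzero frequencies therefore vanish. Since $G\supset G^*$, we get $\lambda(G)=1$.

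Finally, consider an infinite subsequence given by $a_n\equiv r\pmod{b^v}$. Every $\alpha\in G^*$ is Poissonian, for this subsequence, in all classes modulo powers of $b$. By what we have just proved, the subsequence is metric Poissonian. There are countably many such subsequences, and so $\lambda(G^*)=1$. \qed

\section{Proof of Theorem \ref{thm:plain}}
The identity \eqref{eq:mean} is not available for $R_N$. Writing $d=a_l-a_n$, the congruence $m+jd\equiv0\pmod p$ has $p$ solutions $j$ when the prime $p$ divides both $d$ and $m$, so some triples are counted many times. We will show that on average over $p$ there is nevertheless no overcounting.

We first choose the primes. Let $\delta:=\lambda(G)^2/4$ and
\[
G_K:=\{\alpha\in G\,:\,K\alpha\in G\}.
\]
By \eqref{eq:mixing} there is $K_0\geq2$ such that $\lambda(G_K)\geq2\delta$ for all $K\geq K_0$. For $t\in\mathbb{N}$, call a prime $p$ \emph{$t$-admissible} for $\alpha$ if
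\begin{equation}
L_p\one_{G_K}\left(\frac{\alpha+j}{k}\right)\geq\delta\qquad\text{for all }K_0\leq K\leq t\text{ and }0\leq j<k\leq t.
\label{eq:admissible}
\end{equation}
By \eqref{eq:L2} there is $z_t\geq t$ such that each prime $p>z_t$ is $t$-admissible for all $\alpha$ outside a set of measure at most $2^{-t}$. By Mertens' theorem we can choose $P_t>z_t$ with
\begin{equation}
\Lambda_t:=\sum_{z_t<p\leq P_t}\frac1p\geq\max\left(t,\tfrac12\log\log P_t\right).
\label{eq:mertens}
\end{equation}
Let $\Pi_t$ be the product of the primes in $(z_t,P_t]$, and let $\mathcal{A}_t=\mathcal{A}_t(\alpha)$ be the set of those among them which are $t$-admissible for $\alpha$. The sum of $1/p$ over the remaining ones has mean at most $2^{-t}\Lambda_t$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\alpha$ satisfies
\begin{equation}
\Lambda_t':=\sum_{p\in\mathcal{A}_t}\frac1p\geq\frac{\Lambda_t}{2}\qquad\text{for all large }t.
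\label{eq:many}
\end{equation}

Next we extract what we need from (a) or (b). Put
\[
\tau_k(\gamma,s):=\min\left(1,\ \min_{0\leq j<k}\overline R\left(\frac{\gamma+j}{k},\frac sk\right)\right).
\]
Let $H$ be the set of $\gamma\in G$ such that for every $s>0$,
\begin{equation}
\sum_{k\mid\Pi_t}\tau_k(\gamma,s)\leq\exp\left(O_{\gamma,s}(\Lambda_t)\right)\qquad(t\geq1).
\label{eq:tame}
\end{equation}
By monotonicity it suffices to check this for $s\in\mathbb{N}$. We claim that $\lambda(H)>0$.

If $\gamma$ has the property in (b), then $\tau_k(\gamma,s)\leq2s/k$ for all large $k$. Every divisor $k>1$ of $\Pi_t$ exceeds $t$. So for large $t$ the sum in \eqref{eq:tame} is at most $1+2se^{\Lambda_t}$, and $\gamma\in H$.

If (a) holds, we bound the minimum over $j$ by the mean and obtain
\[
\int_0^1\tau_k(\gamma,s)\,d\gamma\leq\int_0^1\min\left(\overline R(\alpha,s/k),1\right)d\alpha\ll_s\frac{(\log k)^A}{k}\qquad(k\geq2).
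\]
If $k\mid\Pi_t$ has $\omega(k)$ prime factors, then $\log k\leq\omega(k)\log P_t\leq e^{\omega(k)+2\Lambda_t}$ by \eqref{eq:mertens}. Consequently
\[
\int_0^1\sum_{k\mid\Pi_t}\tau_k(\gamma,s)\,d\gamma\ll_se^{2A\Lambda_t}\prod_{p\mid\Pi_t}\left(1+\frac{e^A}{p}\right)\leq e^{(2A+e^A)\Lambda_t}.
\]
Since $\Lambda_t\geq t$, Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:tame} for almost all $\gamma$. Thus $\lambda(H)>0$ in both cases.

It is now enough to prove that for $K\geq K_0$,
\begin{equation}
\text{if $\alpha$ satisfies \eqref{eq:many} and $K\alpha\in H$, then $\alpha\in G$.}
\label{eq:claim}
\end{equation}
Indeed, letting $K\to\infty$ and using \eqref{eq:mixing}, we then get $(1-\lambda(G))\lambda(H)=0$.

Fix such $K$ and $\alpha$, and fix $s>0$. The quantity $R_N(K\beta,K\sigma)$ counts the triples with $|dK\beta-m|<K\sigma/N$, where $d=a_l-a_n$. We split it as
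\[
R_N(K\beta,K\sigma)=T_N^0(\beta,\sigma)+T_N^1(\beta,\sigma),
\]
according to whether $K\mid m$ or $K\nmid m$. Note that $T_N^0(\beta,\sigma)=R_N(\beta,\sigma)$. Let $c_0:=2s$ and $c_1:=2(K-1)s$. Since $K\alpha\in G$, the sum $T_N^0(\alpha,s)+T_N^1(\alpha,s)$ tends to $c_0+c_1$. Hence \eqref{eq:claim} follows once we show that
\begin{equation}
\liminf_{N\to\infty}T_N^e(\alpha,s)\geq c_e\qquad(e=0,1).
\label{eq:lower}
\end{equation}

Fix $e$, and write $c=c_e$. On the compact space
\[
\Omega:=\prod_{p\nmid K}(\bz/p\bz)^2,
\]
let $\nu_N$ be the measure which places mass $1/N$ at the image of $(d,m)$ for each triple counted by $T_N^e(\alpha,s)$. The total masses are bounded. We may thus pass to a subsequence along which $\nu_N$ converges weakly to a measure $\nu$ with
\[
\nu(\Omega)=\liminf_{N\to\infty}T_N^e(\alpha,s)\leq2Ks.
\]
From now on $k$ denotes a squarefree positive integer coprime to $K$. The subsets
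\[
C(k,j):=\{(d,m)\,:\,k\mid m+jKd\},\qquad Z_k:=\{(d,m)\,:\,k\mid d,\ k\mid m\}
\]
of $\Omega$ are open and closed. The substitution $m=km'-jKd$, under which $K\mid m$ if and only if $K\mid m'$, gives
\[
\nu_N(C(k,j))=T_N^e\left(\frac{\alpha+j}{k},\frac sk\right).
\]
The right hand side tends to $c/k$ when $(\alpha+j)/k\in G_K$. Therefore
\begin{equation}
h(k,j):=\frac kc\,\nu(C(k,j))=1\qquad\text{whenever }\frac{\alpha+j}{k}\in G_K.
\label{eq:exact}
\end{equation}
In this notation, \eqref{eq:lower} says that $h(1,0)\geq1$.

Let $\varphi_k:=\sum_{j=0}^{k-1}\one_{C(k,j)}$. For a prime $p\nmid kK$ we have
\[
\varphi_p=p\,\one_{Z_p}+\one_{\{p\nmid d\}},
\]
and the Chinese remainder theorem yields
\begin{equation}
\sum_{i=0}^{p-1}\one_{C(kp,j+ik)}=\one_{C(k,j)}\,\varphi_p,\qquad\varphi_{kp}=\varphi_k\varphi_p.
\label{eq:crt}
\end{equation}
If $t\geq\max(k,K)$ and $p\in\mathcal{A}_t$, then $p\nmid kK$, and \eqref{eq:admissible} and \eqref{eq:exact} show that
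\begin{equation}
h(kp,j+ik)=1\quad\text{for at least $\delta p$ values of }i\in\{0,\ldots,p-1\}.
\label{eq:children}
\end{equation}
For large $t$ we define
\[
u_t:=\frac{1}{\Lambda_t'}\sum_{p\in\mathcal{A}_t}\one_{Z_p},\qquad w_t:=\frac{1}{\Lambda_t'}\sum_{p\in\mathcal{A}_t}\frac{\one_{\{p\nmid d\}}}{p}.
\]
Then $0\leq w_t\leq1$, and $u_t+w_t$ is the average of $\varphi_p$ over $p\in\mathcal{A}_t$ with weights $1/(p\Lambda_t')$.

We show that the functions $u_t$ are bounded in $L^2(\nu)$. If $|dK\alpha-m|<Ks/N$ and $k$ divides both $d$ and $m$, then for every $j$ the number $(m+jd)/k$ is an integer, and
\[
\left|d\,\frac{K\alpha+j}{k}-\frac{m+jd}{k}\right|<\frac{Ks}{kN}.
\]
Together with $\nu(\Omega)\leq2Ks$, this gives $\nu(Z_k)\leq(1+2Ks)\,\tau_k(K\alpha,Ks)$. Put $U_t:=\sum_{p\mid\Pi_t}\one_{Z_p}$. Since $K\alpha\in H$, there is $B>0$ such that for large $t$,
\[
\int2^{U_t}\,d\nu=\sum_{k\mid\Pi_t}\nu(Z_k)\leq2^{B\Lambda_t}.
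\]
As $x^2\leq2^{x+1}$ for $x\geq0$, we get $\int\max(U_t-B\Lambda_t,0)^2\,d\nu\leq2$. By \eqref{eq:many} we have $u_t\leq2U_t/\Lambda_t$, and the boundedness follows.

We restrict $t$ to a subsequence along which $u_t\to u$ and $w_t\to w$ weakly in $L^2(\nu)$. Then $u\geq0$ and $0\leq w\leq1$. The key fact is that
\begin{equation}
\Phi:=u+w\leq1\qquad\nu\text{-almost everywhere.}
\label{eq:key}
\end{equation}
To prove it, we show by induction on $r\geq0$ that
\begin{equation}
\int u\,\Phi^r\varphi_k\,d\nu\leq c\qquad\text{for all }k.
\label{eq:powers}
\end{equation}
Let $t\geq\max(k,K)$ and $p\in\mathcal{A}_t$. The set $C(k,j)\cap Z_p$ is contained in $C(kp,j+ik)$ for every $i$. By \eqref{eq:children}, its measure is therefore at most $c/(kp)$. Summing over $j$ and $p$ gives $\int u_t\varphi_k\,d\nu\leq c$, and the case $r=0$ follows by weak convergence.

Assume \eqref{eq:powers} for some $r$. Applying it with $kp$ in place of $k$, and averaging over $p\in\mathcal{A}_t$ by means of \eqref{eq:crt}, we get
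\[
\int\min\left(u\,\Phi^r\varphi_k,M\right)(u_t+w_t)\,d\nu\leq c
\]
for every $M>0$ and all large $t$. Letting first $t\to\infty$ and then $M\to\infty$, we obtain \eqref{eq:powers} for $r+1$.

Taking $k=1$ and $r\to\infty$ in \eqref{eq:powers}, we see that $\Phi\leq1$ almost everywhere on the set where $u>0$. Where $u=0$, we have $\Phi=w\leq1$. This proves \eqref{eq:key}.

Finally, let $h_*:=\min(1,\inf_{k,j}h(k,j))$. For any $k$ and $j$, large $t$ and $p\in\mathcal{A}_t$, it follows from \eqref{eq:crt} and \eqref{eq:children} that
\[
\frac kc\int_{C(k,j)}\varphi_p\,d\nu=\frac1p\sum_{i=0}^{p-1}h(kp,j+ik)\geq\delta+(1-\delta)h_*.
\]
We average over $p$, let $t\to\infty$, and use \eqref{eq:key}. This gives
\[
h(k,j)\geq\frac kc\int_{C(k,j)}\Phi\,d\nu\geq\delta+(1-\delta)h_*.
\]
Hence $h_*\geq\delta+(1-\delta)h_*$, which forces $h_*=1$. In particular $h(1,0)\geq1$. This is \eqref{eq:lower}, and Theorem \ref{thm:plain} follows. \qed

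\end{document}
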